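\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\sI}{\mathsf I}
\newcommand{\sH}{\mathsf H}
\newcommand{\by}{\mathbf y}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\Ko}{K^{\mathrm{odd}}}
\newcommand{\corr}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ME}{ME}

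\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[The B-twisted sigma model in families]{The B-twisted sigma model on families of Riemann surfaces: non-renormalization and topological gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the B-twisted sigma model to all loop orders on holomorphic families of closed Riemann surfaces. The target is a Calabi-Yau manifold deformed by a divergence-free Maurer-Cartan polyvector field. We show that every Feynman graph with an edge contributes a $d^c$-exact form to the correlation functions. On a single surface this gives a closed formula in all genera, which obeys the gluing axioms whenever the superpotential has compact critical locus. For isolated critical points we compute the correlation functions as cohomology classes on $\M_{g,m}$. They are higher residues of a Berezin integral, and Vafa's formula is their degree zero part. They reproduce the Givental-Teleman formula and Witten's $r$-spin class on the moduli space of smooth curves.
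\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov-Witten theory turns the A-twisted $\sigma$-model into cohomology classes on moduli spaces of curves, and mirror symmetry asks the B-model for classes of the same kind. In higher genus, however, the B-model is usually approached without a space of maps: either through Kodaira-Spencer theory on the target \cite{BCOV}, or by reconstruction from genus zero \cite{Gi1,Te}.

Q.~Li and S.~Li \cite{LL} gave the B-model a worldsheet definition. They quantized maps $(\Sigma_g)_{dR}\to T_X^\vee[1]$ near the constant maps, in Costello's version \cite{Co} of the Batalin-Vilkovisky (BV) formalism, and identified the anomaly with $(2-2g)c_1(X)$. They computed the correlation functions in two situations. One is a compact Calabi-Yau target, where only genus $0$ and $1$ contribute. The other is a domain in $\C^n$ with a superpotential having finitely many critical points, where they recovered Vafa's formula \cite{Va}. Their theory has no graphs beyond one loop and their surface is fixed. The coupling to gravity was left open.

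In this paper we allow deformations of the target which produce graphs of every loop order, and we let the surface vary. The correlation functions become closed differential forms on the base of the family, and our aim is to compute them.

\medskip\noindent\textbf{Notations.} Everything is $\mathbb Z/2$-graded and follows the Koszul sign rule. Odd derivatives act from the left, and repeated indices are summed. $X$ is a complex manifold of dimension $n$, $\A_X$ is its algebra of smooth forms, and $\PV=\A^{0,*}(X,\wedge^*T_X)$. A \emph{family} is a proper holomorphic submersion $\pi:\CC\to B$ whose fibres are connected curves of genus $g$. We write $\CC^k$ for its fibre powers and $\pi_*$ for integration along the fibres of $\CC^k\to B$. We put $\chi=2-2g$ and $d^c=\sqrt{-1}(\pa-\dbar)$. If $e$ is a Chern form of the relative tangent bundle and $p_1,\dots,p_m$ are disjoint sections, $m\ge1$, then
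$$
\psi_a=-[p_a^*e],\qquad \kappa_k=[\pi_*(-e)^{k+1}]+\textstyle\sum_a\psi_a^k .
$$

\subsection{Calabi-Yau model}

A \emph{background} is an even $\gamma\in\PV$ with $\dbar\gamma+\frac12\{\gamma,\gamma\}=0$, as in the extended moduli space of \cite{BK}. We assume that $\gamma$ has no Beltrami component, since that would change the complex structure. Its function component is a holomorphic superpotential $W$. It may also contain a Poisson structure, a gerbe and higher terms, and it need not be small. We put $D=\dbar+\{\gamma,-\}$. The background is \emph{Calabi-Yau} if $\gamma$ is divergence-free for a given holomorphic volume form $\Omega$.

\begin{thm}[Theorem \ref{quantization}]\label{A}
A Calabi-Yau background has a quantization, to all loop orders, on every family. For an arbitrary background on a single surface, the only obstruction is $(2-2g)\,c(X,\gamma)$, where $c(X,\gamma)$ is the modular class.
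\end{thm}

The role of the modular class is familiar from the Poisson $\sigma$-model \cite{BZ,BCM}, and the proof uses the configuration space methods of \cite{AS,Ko}. Our main results concern the correlation functions $\corr{\mu_1,\dots,\mu_m}$ of polyvector fields inserted at $p_1,\dots,p_m$. Let $\corr{\mu_1,\dots,\mu_m}^0$ be the contribution of the graphs without edges. It is a finite-dimensional integral over the zero modes.

\begin{thm}[Theorem \ref{nonren}]\label{B}
Let $\gamma$ be a Calabi-Yau background.
\begin{enumerate}
\item On a single surface, every graph with at least one edge has weight zero on harmonic fields at infinite scale.
\item On any family, $\corr{\mu_1,\dots,\mu_m}-\corr{\mu_1,\dots,\mu_m}^0$ is $d^c$-exact.
\item If $B$ is compact K\"ahler and the insertions are closed, the two forms are cohomologous, and their class is a polynomial in the $\kappa$ and $\psi$ classes.
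\end{enumerate}
\end{thm}

Part (3) is false over a general base (Example \ref{counter}). Earlier results in the direction of (1) are due to Bonechi, Cattaneo and Mnev \cite{BCM}, for the torus and for regular unimodular Poisson structures, and to Campos and Willwacher \cite{CW} for the sphere. Campos, Idrissi and Willwacher \cite{CIW} removed the quantum corrections in every genus up to homotopy, using the formality of the framed little disks operad. Part (1) says that each integral is already zero in the heat kernel gauge. The reason is that the propagator is $d^c$ of a function, while harmonic forms are $d^c$-closed. The same mechanism underlies Kontsevich's trick with logarithms \cite[\S6.6]{Ko} and the formality of K\"ahler manifolds \cite{DGMS}. Related integrals occur in Goncharov's Hodge correlators \cite{Go}.

A torsion-free connection on $X$ determines a Hessian $\sH_{ij}$ of $\gamma$, with entries in $\PV$. For $\gamma=W$ it is $\nabla_i\nabla_jW$ plus a curvature term representing the Atiyah class.

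\begin{thm}[Theorems \ref{formula} and \ref{gluing}]\label{C}
For every Calabi-Yau background and every genus,
$$
\corr{\mu_1,\dots,\mu_m}_{\Sigma_g}=\Tr\big(\mu_1\cdots\mu_m\,(\det\sH)^g\big).
$$
If $\Crit(W)$ is compact, then $H^*(\PV,D)$ is a finite-dimensional Frobenius algebra with handle element $\det\sH$. Hence the correlation functions satisfy the gluing axioms of a topological field theory.
\end{thm}

Up to the normalization of the measure on zero modes, this contains the three formulas of \cite{LL}: the trace on the sphere, the Euler characteristic on the torus, and Vafa's residue. For $\gamma=W$, nondegeneracy of the trace was proved in \cite{DL}.

\subsection{Landau-Ginzburg model}

Let $X\subset\C^n$ be open, let $\Omega=dz^1\cdots dz^n$, and let $\gamma=W$ have finitely many critical points. Here we obtain the complete answer over every base. Let $\alpha^1,\dots,\alpha^{2g}$ be the components of the differential of the Abel-Jacobi map based at $p_1$, and put $\by^i=\alpha^s\xi_s^i$ with odd variables $\xi_s^i$. Let $\Res_W(-,-)\in\C[[u]]$ be K.~Saito's higher residue pairing \cite{Sa}. We set $\hbar=1$.

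\begin{thm}[Theorems \ref{residue} and \ref{givental}, Corollary \ref{spin}]\label{D}
Let $f_1,\dots,f_m$ be holomorphic functions. The following identities hold in $H^*(B)$.
\begin{enumerate}
\item For arbitrary isolated critical points,
$$
\corr{f_1,\dots,f_m}=\Res_W\Big(f_1,\ \int d\xi\ e^{\pi_*W(z+\by)}\prod_{a\ge2}f_a(z+p_a^*\by)\Big)\Big|_{u=-\psi_1}.
$$
\item Suppose $W$ is Morse. At a critical point $c$, let $\mathsf h_c$ be the Hessian determinant, let $J_c(f)(u)=f(c)+O(u)$ be the normalized stationary phase expansion of $\int e^{W/u}f\,\Omega$, and write $\log J_c(1)=\sum_{k\ge1}\ell_{c,k}u^k$. Then
\begin{equation}\label{GT}
\corr{f_1,\dots,f_m}=\sum_{c}\mathsf h_c^{\,g-1}\exp\Big(\sum_{k\ge1}(-1)^{k+1}\ell_{c,k}\,\kappa_k\Big)\prod_{a=1}^mJ_c(f_a)(-\psi_a).
\end{equation}
\item Suppose $W=z^r/r$, $0\le a_i\le r-2$ and $2g-2+m>0$. Then $\corr{z^{a_1},\dots,z^{a_m}}$ is $(-r)^d$ times Witten's $r$-spin class, where $d$ is the complex degree of that class.
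\end{enumerate}
\end{thm}

Taking for $B$ a finite cover of $\M_{g,m}$, we get identities in $H^*(\M_{g,m},\C)$. The right side of \eqref{GT} is the Givental-Teleman formula on smooth curves. What we prove is that the path integral of \cite{LL} produces it, and that (1) replaces it at degenerate critical points. The identification of $u$ with a gravitational descendant goes back to \cite{Los,EKYY}. For one-dimensional targets and Morse $W$, Giacchetto, Gopakumar and Mazenc \cite{GGM} have announced a physical derivation of the Givental data from the worldsheet. The passage from graphs to $\kappa$ classes follows an idea of Kawazumi and Morita \cite{KM}.

Two things are not done here. We do not define the path integral on nodal curves, although for Morse $W$ with a good basis our classes extend uniquely to a cohomological field theory (Corollary \ref{cohft}). For general targets in families, we do not compute the $d^c$-exact term or study the dependence on auxiliary choices.

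\section{The classical theory}

\subsection{Backgrounds}

In holomorphic coordinates write $\theta_i$ for the odd generator $\pa/\pa z^i$ of $\PV$. The bracket is
\begin{equation}\label{bracket}
\{a,b\}=\pa_{\theta_i}a\;\pa_{z^i}b+(-1)^{|a|}\pa_{z^i}a\;\pa_{\theta_i}b .
\end{equation}

\begin{defn}
A \emph{background} is an even $\gamma\in\PV$, with no component in $\A^{0,1}(X,T_X)$, such that $\dbar\gamma+\frac12\{\gamma,\gamma\}=0$. It is \emph{Calabi-Yau} if a holomorphic volume form $\Omega$ is given and $\pa_\Omega\gamma=0$. Here $\pa_\Omega=\pa_{z^i}\pa_{\theta_i}$ in coordinates with $\Omega=dz^1\cdots dz^n$.
\end{defn}

The operator $D=\dbar+\{\gamma,-\}$ squares to zero, and we write $H_\gamma$ for its cohomology. In the Calabi-Yau case $D_u=D+u\,\pa_\Omega$ is a differential on $\PV[[u]]$, and we use coordinates with $\Omega=dz^1\cdots dz^n$ unless we say otherwise.

Let $\mu_{\rm top}$ be the coefficient of $\prod_i(\theta_i\,d\bar z^i)$ in $\mu$. For compactly supported $\mu$ put
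$$
\Tr\mu=\pi^{-n}\int_X\mu_{\rm top}\,d\mathrm{vol},
$$
where $d\mathrm{vol}$ is Lebesgue measure in the coordinates. Since
$\{\gamma,\mu\}=\pa_{z^i}(\pa_{\theta_i}\gamma\,\mu)+\pa_{\theta_i}(\pa_{z^i}\gamma\,\mu)-2(\pa_\Omega\gamma)\mu$,
integration by parts gives
\begin{equation}\label{parts}
\Tr(D_u\mu\cdot\mu')=-(-1)^{|\mu|}\Tr(\mu\cdot D_{-u}\mu').
\end{equation}

\begin{lem}\label{compact}
Suppose $\Crit(W)$ is compact. Then the identity of $(\PV[[u]],D_u)$ is homotopic to a map $\mu\mapsto\tilde\mu$ whose values are supported in a prescribed compact neighborhood of $\Crit(W)$. The homotopy does not increase supports. The same holds for $(\PV,D)$ and any background.
\end{lem}

\begin{proof}
Off $\Crit(W)$ choose a smooth vector field $v$ of type $(1,0)$ with $v(W)=1$. Then $Dv-1$ is nilpotent. So the operator $[D_u,v]=Dv+u[\pa_\Omega,v]$ is invertible, and it commutes with $D_u$. Take a cut-off function $\lambda$ equal to $1$ near $\Crit(W)$, and put $s=(1-\lambda)\,v\,[D_u,v]^{-1}$ and $\tilde\mu=\mu-[D_u,s]\mu$. At $u=0$ the form $\Omega$ is not used.
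\end{proof}

In particular, when $\Crit(W)$ is compact these complexes have the same cohomology with or without compact supports.

\subsection{Jets and the classical master equation}

We write the curved $L_\infty$-algebra of \cite{LL} in coordinates. Fix a smooth torsion-free connection $\nabla$ on $T_X$ with $(0,1)$-part $\dbar$. Let $C^k_{ij}$ be its Christoffel symbols and put $A^k_j=C^k_{ij}dz^i$. Let $\J$ be the algebra of forms on $X$ with values in $\widehat{\mathrm{Sym}}\,T_X^\vee\otimes\wedge^*T_X$. Locally $\J=\A_X[[y^i]][\eta_i]$, with $y^i$ even and $\eta_i$ odd. It carries the operator $\Delta=\pa_{y^i}\pa_{\eta_i}$ and the bracket \eqref{bracket} in the variables $y,\eta$. The induced connection anticommutes with $\Delta$, and locally
$$
\nabla=d_X+\{\mathsf a,-\},\qquad \mathsf a=A^k_j\,y^j\eta_k .
$$
Its curvature is the global element $F=d_X\mathsf a+\frac12\{\mathsf a,\mathsf a\}$, which is bilinear in $y$ and $\eta$.

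Covariant Taylor expansion, $f\mapsto\sum_k\frac1{k!}(\nabla^{1,0})^kf(y,\dots,y)$, sends $z^k$ to $z^k+\varphi^k(y)$ with $\varphi^k=y^k-\frac12C^k_{ij}y^iy^j+\cdots$. It extends to a map $\jmath:\PV\to\J$ which preserves products and brackets:
$$
\jmath f=f(z+\varphi(y),\bar z),\qquad \jmath\,d\bar z^i=d\bar z^i,\qquad \jmath\,\theta_i=\big((\pa\varphi/\pa y)^{-1}\big)^k_i\,\eta_k .
$$
The Grothendieck connection $\DD_0$ is the derivation which extends $d_X$ and kills $\jmath z^k$ and $\jmath\theta_i$. It is flat, and $\DD_0\jmath=\jmath\dbar$. It has the form $\nabla+\{\Theta,-\}$, where $\Theta=dz^i\eta_i+O(y^2)$ is linear in $\eta$. Flatness reads $F+\nabla\Theta+\frac12\{\Theta,\Theta\}=0$. Put
$$
\Gamma=\Theta+\jmath\gamma,\qquad \DD=\nabla+\{\Gamma,-\}.
$$
The Maurer-Cartan equation for $\gamma$ gives the classical master equation
\begin{equation}\label{CME}
F+\nabla\Gamma+\tfrac12\{\Gamma,\Gamma\}=0,
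\end{equation}
and we have $\DD^2=0$ and $\DD\jmath=\jmath D$.

Applying $\Delta$ to \eqref{CME} gives $\DD\Delta\Gamma=\Delta F\in\A_X$. The \emph{modular class} is
$$
c(X,\gamma)=[\Delta\Gamma]\in H^{\rm odd}(\J/\A_X,\DD).
$$
For $\gamma=0$ this is the class which \cite{LL} identify with $c_1(X)$.

\begin{lem}\label{b}
For a Calabi-Yau background put $b=\log\det(\pa\varphi/\pa y)$ and $\tau=A^k_k$, so that $\nabla\Omega=-\tau\,\Omega$. Then
$$
\jmath\,\pa_\Omega=(\Delta+\{b,-\})\,\jmath,\qquad \Delta\Gamma+\DD b=\tau .
$$
\end{lem}

\begin{proof}
In the coordinates $y$ the volume form is $e^b\,dy^1\cdots dy^n$. This shows that $b$ is globally defined and proves the first identity. Differentiating $\DD_0(z^k+\varphi^k)=0$ in $y$ gives $\DD_0b=-\Delta(\mathsf a+\Theta)$, and $\Delta\mathsf a=-\tau$. Now add the first identity applied to $\gamma$.
\end{proof}

\subsection{The Hessian}

Let $\varpi:\J\to\PV$ be the $\A_X^{0,*}$-linear algebra map with $y^i\mapsto0$, $\eta_i\mapsto\theta_i$ and $dz^i\mapsto Dz^i$. The \emph{Hessian} of $\gamma$ is the even symmetric tensor
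$$
\sH_{ij}=\varpi(\Gamma_{ij}),\qquad \Gamma_{ij}=\pa_{y^i}\pa_{y^j}\Gamma .
$$
Locally put $N_i^k=\pa_{y^i}(\DD y^k)$, and let $\nabla_i=\pa_{z^i}+C^k_{ij}\theta_k\pa_{\theta_j}$ act on $\PV$.

\begin{lem}\label{hessian}
We have $\varpi\DD=D\varpi$ and
\begin{equation}\label{commutator}
[\nabla_i,D]=\varpi(N_i^k)\,\nabla_k+\sH_{ij}\,\pa_{\theta_j}.
\end{equation}
For a Calabi-Yau background, $D\det\sH=0$.
\end{lem}

\begin{proof}
Since $\varpi\jmath=1$, we have $\J=\jmath(\PV)\oplus\ker\varpi$. At $y=0$, $\eta=\theta$ we have $\DD y^i=Dz^i-dz^i$. So $\ker\varpi$ is locally generated by $y^i$ and $\DD y^i$. Both summands are therefore stable under $\DD$, which gives the first claim.

Next, $\varpi\,\pa_{y^i}\jmath=\nabla_i$ and $\varpi\,\pa_{\eta_j}\jmath=\pa_{\theta_j}$. Thus \eqref{commutator} follows from $[\pa_{y^i},\DD]=N_i^k\pa_{y^k}+\Gamma_{ij}\pa_{\eta_j}$.

Differentiating \eqref{CME} twice in $y$ gives $\DD\Gamma_{ij}=-N_i^k\Gamma_{kj}-N_j^k\Gamma_{ki}$. Hence $\DD\det(\Gamma_{ij})=-2N^k_k\det(\Gamma_{ij})$. By Lemma \ref{b}, $N_k^k=\Delta(\mathsf a+\Gamma)=-\DD b$, and $\varpi\DD b=D\varpi b=0$.
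\end{proof}

For $\gamma=W$, equation \eqref{commutator} gives $\sH_{ij}=\pa_i\pa_jW-C^k_{ij}\pa_kW-(\dbar C^k_{ij})\theta_k$.

\section{Quantization}

\subsection{Fields and functionals}

Fix a family $\pi:\CC\to B$ and a smooth family of conformal metrics of constant curvature $1$, $0$ or $-1$ on its fibres. Let $\rho$ be the distance in the fibres. From now on $e$ is the Chern form of this metric. It is a closed $(1,1)$-form on $\CC$ with $\pi_*e=\chi$.

A field $\phi=(\by^i,\boldsymbol\eta_i)$ consists of differential forms on $\CC$ with coefficients in an auxiliary supercommutative ring, with $\by^i$ even and $\boldsymbol\eta_i$ odd. Functionals are formal power series in $\phi$ with values in forms on $B\times X$. For a form or current $T$ on $\CC^k$ and $\mathsf f=T\otimes f_1\otimes\dots\otimes f_k$ with $f_a\in\J$, put
$$
I_{\mathsf f}(\phi)=\pi_*\big(T\,f_1(\phi(x_1))\cdots f_k(\phi(x_k))\big).
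$$
All the currents we use have smooth fibre integrals against smooth forms. The de Rham differential and $\nabla$ induce an operator $Q$ on functionals, with $QI_{\mathsf f}=I_{(d+\nabla)\mathsf f}$.

For $a<b$, let $\Delta_{ab}$ be the operator on $\J^{\otimes k}$ which applies $\pa_{y^i}$ to one of the factors $a,b$ and $\pa_{\eta_i}$ to the other, summed over both choices. Let $\Delta_{aa}$ be $\Delta$ in the factor $a$. These odd operators anticommute, so $\Delta_{ab}^2=0$. Contraction with a smooth symmetric form $S$ on $\CC^2$ is the operator $\pa_S$ on functionals which acts on $\mathsf f$ by $\sum_{a\le b}S_{ab}\Delta_{ab}$. Here $S_{ab}$ is the pull-back of $S$ by $(x_a,x_b)$.

\subsection{Regularization}

\begin{defn}
A \emph{parametrix} is a symmetric function $G$ on $\CC^2$, smooth off the diagonal, such that $G+\frac1{4\pi}\log\rho^2$ is smooth near the diagonal. Let $G^{\rm reg}$ be the restriction of this last function to the diagonal. The \emph{propagator} and the \emph{BV kernel} are
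$$
P=d^cG,\qquad K=\delta-dP,
$$
where $\delta$ is the current of integration over the diagonal. We define $P_{ab}$ by pull-back for $a<b$, and we put $P_{aa}=d^cG^{\rm reg}(x_a)$.
\end{defn}

The differentials are those of the total space $\CC^2$. The form $K$ is smooth by the Poincar\'e-Lelong formula. Let $k_t$ be the scalar heat kernel of the fibres, and put $G_0^L=\int_0^Lk_t\,dt$. When $B$ is a point, $d^cG_0^L$ is the scale $L$ propagator of \cite[Appendix A]{LL}, up to sign conventions.

\begin{lem}[Appendix \ref{appA}]\label{stokes}
Let $G$ be a parametrix and let $M$ be a product of distinct forms $P_{ab}$, $1\le a\le b\le k$.
\begin{enumerate}
\item $G_0^\epsilon$ is a parametrix, so $G^\epsilon=G-G_0^\epsilon$ is smooth. Let $M^\epsilon$ be obtained from $M$ by replacing each $P_{ab}$ by the pull-back of $d^cG^\epsilon$. Then $M$ is a current on $\CC^k$ with smooth fibre integrals, and $M^\epsilon\to M$ as $\epsilon\to0$.
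\item As currents,
$$
dM=\sum_{a<b}(\delta_{ab}-K_{ab})\frac{\pa M}{\pa P_{ab}}+\sum_a(e_a-K_{aa})\frac{\pa M}{\pa P_{aa}} .
$$
Here $e_a=e(x_a)$, and a monomial multiplying $\delta_{ab}$ is restricted to $x_a=x_b$ by identifying the indices $a$ and $b$.
\end{enumerate}
\end{lem}

For $\mathsf f$ with smooth coefficients, let $\WW_GI_{\mathsf f}$ be the functional attached to
$$
\exp\Big(\hbar\sum_{a\le b}P_{ab}\Delta_{ab}\Big)\mathsf f .
$$
An \emph{interaction} is an even $\sI\in(\A(\CC)\otimes\J)[[\hbar]]$ with $\sI\equiv\Gamma$ modulo $\hbar$. Its effective action $I[G]$ is the sum over connected graphs defined by
$$
e^{I[G]/\hbar}=\WW_G\big(e^{I_\sI/\hbar}\big).
$$
Since $\Gamma$ has linear and quadratic terms, the finiteness of this sum needs an argument.

\begin{lem}\label{finite}
Suppose a vertex carries no tail and no form on $\CC$, and meets at most two half-edges. Then the graph has weight zero. Consequently each Taylor coefficient of $I[G]$ is a finite sum in each order of $\hbar$.
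\end{lem}

\begin{proof}
Integrate first over the position $x$ of that vertex. The result is zero for reasons of degree unless two distinct edges meet there. Parallel edges give $P\wedge P=0$. In the remaining case we get
$$
\int d^c_xG(x,x')\wedge d^c_xG(x,x'')=\int d_xG(x,x')\wedge d_xG(x,x'')=0
$$
by Stokes' theorem, since the singularities are logarithmic. Now fix the number of tails and the order in $\hbar$. This bounds the first Betti number and the number of vertices which meet fewer than three internal half-edges. Only finitely many connected graphs satisfy such bounds.
\end{proof}

The proof also applies when different edges carry different parametrices, or when finitely many vertices are distinguished. Identities involving $e^{I_\sI/\hbar}$ are first read order by order in the number of vertices. After division by $e^{I[G]/\hbar}$ they become identities between sums over connected graphs, which are finite by the lemma.

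\subsection{Quantum master equation}

Let $\widehat P$ be the operator with kernel $P$ on $\A(\CC)$. Let $\widehat F_G$ be the derivation of functionals which attaches to one tail, through a propagator, a vertex $F$ with one tail. It is induced by the linear map on fields which applies $\widehat P$ and the curvature. By Lemma \ref{finite},
\begin{equation}\label{F}
\WW_G(I_F\Psi)=(I_F+\hbar\widehat F_G)\,\WW_G\Psi .
\end{equation}
Following \cite{LL}, the quantum differential is
$$
\QQ_G=Q+\widehat F_G+\hbar\,\pa_K+I_F/\hbar .
$$

\begin{prop}\label{master}
Put $\ME(\sI)=F+(d+\nabla+\hbar e\Delta)\sI+\frac12\{\sI,\sI\}$. For every interaction,
$$
\QQ_G\WW_G\big(e^{I_\sI/\hbar}\big)=\hbar^{-1}\,\WW_G\big(I_{\ME(\sI)}\,e^{I_\sI/\hbar}\big).
$$
\end{prop}

\begin{proof}
Let $U_k=\exp(\hbar\sum_{a\le b}P_{ab}\Delta_{ab})$ on $\CC^k$. Then $\WW_G(e^{I_\sI/\hbar})$ is the functional attached to $\sum_kU_k\,\sI^{\otimes k}/(k!\,\hbar^k)$. Lemma \ref{stokes} gives
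$$
dU_k=\hbar\Big(\sum_{a<b}\delta_{ab}\Delta_{ab}+\sum_ae_a\Delta_{aa}-\sum_{a\le b}K_{ab}\Delta_{ab}\Big)U_k .
$$
The last sum cancels $\hbar\,\pa_K$. The second sum and the action of $d+\nabla$ on $\sI^{\otimes k}$ insert the vertex $\hbar^{-1}(d+\nabla+\hbar e\Delta)\sI$.

Consider a term of the first sum. On $x_a=x_b$, the form $P_{ac}$ multiplies $\Delta_{ac}+\Delta_{bc}$, and $P_{aa}$ multiplies $\Delta_{aa}+\Delta_{bb}$. Since $\Delta_{ab}^2=0$, we may replace the latter by $\Delta_{aa}+\Delta_{bb}+\Delta_{ab}$. By the Leibniz rule we obtain $U_{k-1}$, with $\{\sI,\sI\}$ at the merged vertex. The $\binom k2$ pairs thus insert $\{\sI,\sI\}/2\hbar$. Finally, \eqref{F} inserts $F/\hbar$.
\end{proof}

A \emph{quantization} is a collection $I[G]$ which satisfies the renormalization group equation and locality, has classical limit $I_\Gamma$, and solves the quantum master equation
$$
\QQ_Ge^{I[G]/\hbar}=R\,e^{I[G]/\hbar}
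$$
with $R$ independent of the fields and of $G$; see \cite{Co,CG,LL}. The first three conditions hold for any interaction. Indeed, $\WW_{G'}=e^{\hbar\pa_{P'-P}}\WW_G$. If $G$ is supported near the diagonal, a given Taylor coefficient of $I[G]$ is supported near the small diagonal. And $I[G_0^L]\to I_\sI$ as $L\to0$, by the estimate in Appendix \ref{appA}.

\begin{thm}\label{quantization}
\begin{enumerate}
\item For a Calabi-Yau background, $\sI=\Gamma+\hbar e\,b$ defines a quantization on every family, with $R=\chi\tau$.
\item Let $B$ be a point and $\gamma$ any background. The one-loop obstruction class in the complex of local functionals modulo constants vanishes if and only if $\chi\,c(X,\gamma)=0$. In that case a quantization exists to all orders.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The element $b$ does not involve $\eta$, so $\Delta b=\{b,b\}=0$. By \eqref{CME} and Lemma \ref{b}, $\ME(\sI)=\hbar e\tau$. Apply Proposition \ref{master}.

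(2) We have $\ME(\Gamma)=\hbar e\Delta\Gamma$, so the obstruction is the class of $I_{e\Delta\Gamma}$. The differential $Q+\{I_\Gamma,-\}$ is a vector field tangent to the constant fields, and it restricts to $\DD$ on them. Restriction to constant fields sends the obstruction to $\chi\,c(X,\gamma)$. This proves necessity.

If $\chi=0$ then $e=0$, and $\sI=\Gamma$ gives a quantization. If $c(X,\gamma)=0$, choose an even $b'\in\J$ with $\Delta\Gamma+\DD b'\in\A_X$. Then $-I_{eb'}$ bounds the obstruction. Since $e^2=0$ on a surface, $\sI=\Gamma+\hbar eb'$ gives a quantization.
\end{proof}

When $B$ is a point and $\gamma=W$, part (1) is the quantization of \cite{LL}, and $I_{eb}$ is their one-loop correction. From now on the background is Calabi-Yau and $\sI=\Gamma+\hbar eb$.

\section{Observable theory}

Fix disjoint sections $p_1,\dots,p_m$. Let $\omega_a$ be Chern forms of the bundles $\OO(p_a)$, supported in disjoint neighborhoods of the sections. Let $\nu$ be any Chern form of $\OO(p_1)$. When $B$ is a point we take for $\nu$ the area form of total mass one.

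\subsection{Zero modes}

Locally on $B$, the relative Jacobian is a trivial bundle of real tori. Let $\alpha^1,\dots,\alpha^{2g}$ be the pull-backs of the differentials of linear coordinates on the torus under $x\mapsto[x-p_1]$. They are closed $1$-forms on $\CC$, harmonic on the fibres, and $p_1^*\alpha^s=0$. Let $\pi_{2*}$ denote integration over $x_2$. There is a unique combination $\Ko$ of the forms $\alpha^s(x_1)\alpha^t(x_2)$, with constant coefficients, such that $\pi_{2*}(\Ko\alpha^s(x_2))=\alpha^s$. It is symmetric and globally defined.

\begin{lem}\label{green}
The form $\Ko$ has type $(1,1)$, and $\pi_*(\nu\alpha^s)=0$. There is a parametrix with
\begin{equation}\label{kunneth}
K=\nu(x_1)+\nu(x_2)+\Ko-\pi_*(\nu^2),\qquad \widehat P1=\widehat P\alpha^s=\widehat P\nu=0 .
\end{equation}
\end{lem}

\begin{proof}
We use a standard fact (see \cite{HR,dJ}). On the fibre square of a family of Jacobians, the parallel $2$-form representing the class of the Poincar\'e bundle is the Chern form of a Hermitian metric on that bundle. Pull back by the Abel-Jacobi map. By the seesaw principle, $\Ko$ is then a Chern form of $\OO(\mathrm{diag}-p_1\times\CC-\CC\times p_1)$, twisted by a line bundle from $B$. So it has type $(1,1)$, and $\OO(\mathrm{diag})$ has a metric with Chern form $\nu(x_1)+\nu(x_2)+\Ko+c$, where $c$ comes from $B$. Let $G$ be the symmetrization of $-\frac1{4\pi}\log\|1\|^2$. Its BV kernel is this Chern form.

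The function $\beta=\pi_{2*}(G\,\nu(x_2))$ will normalize $G$. To compute $dd^c\beta$, write $\nu=\delta_{p_1}-dd^cf$ with $f$ logarithmically singular. Then
$$
\pi_*(\nu\alpha^s)=p_1^*\alpha^s-d\,\pi_*(d^cf\wedge\alpha^s)=0,
$$
because $\alpha^s$ is $d^c$-closed on each fibre. It follows that $dd^c\beta=-c-\pi_*(\nu^2)$. So $\beta$ is constant on the fibres. Replacing $G$ by $G-\beta$ gives the stated $K$ and makes $\beta=0$, whence $\widehat P\nu=d^c\beta=0$. Finally, $\widehat P1=0$ for reasons of degree, and the function $\widehat P\alpha^s$ vanishes because $\alpha^s$ is $d^c$-closed on each fibre.
\end{proof}

We use this parametrix from now on. When $B$ is a point it is the Green function of the metric, so $P$ is the propagator at scale $L=\infty$.

In cohomology, \eqref{kunneth} says
\begin{equation}\label{diagonal}
\Ko(x_1,x_2)+\psi_1=\delta(x_1,x_2)-\delta(x_1,p_1)-\delta(p_1,x_2).
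\end{equation}
Fibre integrals of products of diagonal classes and of $e$ are evaluated by the rules
\begin{equation}\label{rules}
\begin{gathered}
\delta(x,x)=e(x),\qquad \delta(x,x')f(x)=\delta(x,x')f(x'),\qquad \pi_{2*}\delta=1,\\
e(p_a)=-\psi_a,\qquad \delta(p_a,p_b)=0\quad(a\ne b).
\end{gathered}
\end{equation}
The result is a universal polynomial in the $\psi_a$ and the $\pi_*e^k$, $k\ge0$.

\subsection{BV integration}

Let $\HH$ be the space of fields spanned by $1,\alpha^s,\nu$. Let $\LL\subset\HH$ be the subspace on which all even coordinates vanish:
$$
\by^i=\alpha^s\xi^i_s,\qquad \boldsymbol\eta_i=\theta_i+\nu\,\zeta_i ,
$$
with $\xi,\theta,\zeta$ odd. Let $\Psi$ be a functional with compact support in $X$. The coefficient of the top monomial in $\Psi|_\LL$ is a form on $B\times X$ with values in $K_X^{-\chi}$. As in \cite{LL}, we define $\int_\LL\Psi$ by multiplying this coefficient by $\Omega^\chi$ and integrating over $X$. We fix the constants, including the power of $\hbar$, by
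\begin{equation}\label{normalization}
\int d\xi\ e^{h_{ij}\pi_*(\by^i\by^j)/2\hbar}=(\det h)^g,\qquad
\int_X\int d\theta\,d\zeta\ \mu\,e^{dz^i\zeta_i/\hbar}=\Tr\mu ,
\end{equation}
for symmetric matrices $h$. For invertible $h$, the moments of the first integral are $(\det h)^g$ times Wick sums with covariance
\begin{equation}\label{wick}
\mathbb E\big(\by^i(x_1)\by^j(x_2)\big)=-\hbar\,h^{ij}\Ko(x_1,x_2).
\end{equation}
This follows from the invariance of the Berezin integral under translations of $\xi$.

\begin{lem}\label{chain}
$\int_\LL(\QQ_G-\chi\tau)\Psi=d_B\int_\LL\Psi$.
\end{lem}

\begin{proof}
By Lemma \ref{green}, $\widehat F_G\Psi$ vanishes on $\HH$. Also $I_F$ vanishes on $\LL$, since $\pi_*\alpha^s=\pi_*(\nu\alpha^s)=0$. By \eqref{kunneth}, $\pa_K$ restricts to an operator on functions on $\HH$. Its coefficients do not depend on the fields and each of its terms contains an odd derivative, so its image has no top monomial. Finally, $Q$ restricts to $d_B+\nabla$, because $1,\alpha^s,\nu$ are closed. Since $\nabla\Omega^\chi=-\chi\tau\,\Omega^\chi$, multiplication by $\Omega^\chi$ turns $\nabla-\chi\tau$ into $d_X$ on the top coefficient. Apply Stokes' theorem on $X$.
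\end{proof}

\subsection{Correlation functions}

To $\mu_a\in\PV[[u]]$ attach the local functional
$$
O_a=I_{\omega_a\,\jmath\mu_a},\qquad\text{with $u$ replaced by }\hbar e .
$$
The corresponding quantum observable is $e^{-I[G]/\hbar}\WW_G(O_ae^{I_\sI/\hbar})$. Replacing $O_a$ by $O_1\cdots O_m$ in this expression gives the factorization product, since the supports are disjoint.

\begin{defn}
Suppose one of the $\mu_a$ has compact support. The \emph{correlation function} is
$$
\corr{\mu_1,\dots,\mu_m}=\int_\LL\WW_G\big(O_1\cdots O_m\,e^{I_\sI/\hbar}\big)\in\A(B)((\hbar)).
$$
Omitting $\WW_G$ defines $\corr{\mu_1,\dots,\mu_m}^0$.
\end{defn}

Only finitely many graphs contribute to each power of $\hbar$. Indeed, the total number of tails is $(2g+2)n$. By Lemma \ref{finite} and $b|_{y=0}=0$, a nonzero component without tails or insertions carries a positive power of $\hbar$.

\begin{prop}\label{closed}
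$d_B\corr{\mu_1,\dots,\mu_m}=\sum_a\pm\corr{\mu_1,\dots,D_u\mu_a,\dots,\mu_m}$, with Koszul signs.
\end{prop}

\begin{proof}
Take square-zero parameters $t_a$ of the same parity as $\mu_a$. By Lemma \ref{b} and the disjointness of the supports,
$$
\ME\Big(\sI+\hbar\sum_at_a\omega_a\,\jmath\mu_a\Big)=\hbar e\tau+\hbar\sum_a(-1)^{|t_a|}t_a\omega_a\,\jmath D_u\mu_a .
$$
Apply Proposition \ref{master}, take the coefficient of $t_1\cdots t_m$, and use Lemma \ref{chain}.
\end{proof}

\begin{thm}\label{nonren}
\begin{enumerate}
\item Let $B$ be a point. Every graph with at least one edge has weight zero on $\HH$. In particular $I[G]|_\HH=I_\sI|_\HH$.
\item For any $B$, the form $\corr{\mu_1,\dots,\mu_m}^0$ is closed and even, and its class is a polynomial in the $\kappa$ and $\psi$ classes. It differs from $\corr{\mu_1,\dots,\mu_m}$ by a $d^c$-exact form.
\item If $B$ is compact K\"ahler and $D_u\mu_a=0$ for all $a$, the two forms are cohomologous.
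\end{enumerate}
\end{thm}

\begin{proof}
Let $M\ne1$ be a monomial as in Lemma \ref{stokes}, and let $\sigma$ be a smooth $d^c$-closed form on $\CC^k$. We claim that $\pi_*(M\sigma)$ is $d^c$-exact. Holomorphic pull-backs commute with $d^c$. Therefore $M^\epsilon$ is a product of forms $d^c\big(G^\epsilon(x_a,x_b)\big)$, including the factors with $a=b$. So $M^\epsilon\sigma$ is $d^c$-exact, and so is $\pi_*(M^\epsilon\sigma)$. The limit $\pi_*(M\sigma)$ thus pairs to zero with every compactly supported $d^c$-closed form on $B$. As $d^c$ is conjugate to $d$, Poincar\'e duality proves the claim.

When $B$ is a point, a $d^c$-exact form is zero. All harmonic forms and all $2$-forms on the surface are $d^c$-closed. This proves (1).

For (2), consider the contribution of a graph, connected or not, to the correlation function. The integral $\int d\xi$ is nonzero only on products of exactly $2gn$ factors $\by^i(x_a)$. On such a product it equals the Gaussian moment with $h=1$. By \eqref{wick}, the contribution is therefore $\pi_*(M\sigma)$, where $\sigma$ is a polynomial with constant coefficients in pull-backs of $e$, $\nu$, $\omega_a$ and $\Ko$. These are closed $(1,1)$-forms, so $d\sigma=d^c\sigma=0$. The claim handles the graphs with edges, and \eqref{diagonal} and \eqref{rules} handle the others.

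In case (3) the difference is closed by Proposition \ref{closed}. It is then exact by the $dd^c$-lemma \cite{DGMS}.
\end{proof}

\subsection{A single surface}

Let $B$ be a point. Then $e\,\omega_a=0$, so only $\mu_a|_{u=0}$ enters. By Proposition \ref{closed}, correlation functions are defined on $D$-cohomology.

\begin{thm}\label{formula}
$\corr{\mu_1,\dots,\mu_m}_{\Sigma_g}=\Tr\big(\mu_1\cdots\mu_m(\det\sH)^g\big)$.
\end{thm}

\begin{proof}
By Theorem \ref{nonren} we may omit $\WW_G$. On $\LL$ we have $O_a=\mu_a$ and $I_{eb}=0$. Collecting the $2$-forms on the surface gives
$$
I_\Gamma|_\LL=(dz^i-Dz^i)\,\zeta_i+\tfrac12\,\Gamma_{ij}\big|_{y=0,\,\eta=\theta}\ \pi_*(\by^i\by^j).
$$
The integral over $\xi$ gives $\det(\Gamma_{ij})^g$. The integral over $\zeta$ gives the factor $\prod_i(dz^i-Dz^i)$. In its presence we may replace $dz^i$ by $Dz^i$ everywhere else, which turns $\Gamma_{ij}$ into $\sH_{ij}$. After that, only the term $\prod_idz^i$ of this factor can contribute to $\int_X$. Now use \eqref{normalization}.
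\end{proof}

The following trace formula needs no volume form. Since $\sH_{ij}$ is a tensor, the density $(\mu\det\sH)_{\rm top}\,d\mathrm{vol}$ is the same in all holomorphic coordinates. So $\Tr(\mu\det\sH)$ makes sense for any background.

\begin{prop}[Appendix \ref{appB}]\label{lefschetz}
Let $\gamma$ be any background with $\Crit(W)$ compact. Then $H_\gamma$ is finite-dimensional. For every compactly supported, even, $D$-closed $\mu$,
$$
\Str\big(\mu\cdot:H_\gamma\to H_\gamma\big)=\Tr(\mu\det\sH).
$$
If the background is Calabi-Yau, the pairing $\Tr(\mu\mu')$ on $H_\gamma$ is nondegenerate.
\end{prop}

\begin{thm}\label{gluing}
Suppose $\Crit(W)$ is compact. Let $\phi_s$ and $\phi^s$ be homogeneous bases of $H_\gamma$ with $\Tr(\phi^s\phi_t)=\delta^s_t$. Then $\det\sH=\phi_s\phi^s$ in $H_\gamma$. For all lists of insertions $\underline\mu$ and $\underline\mu'$,
$$
\corr{\underline\mu}_{\Sigma_{g+1}}=\corr{\underline\mu,\phi_s,\phi^s}_{\Sigma_g},\qquad
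\corr{\underline\mu,\underline\mu'}_{\Sigma_{g+g'}}=\corr{\underline\mu,\phi_s}_{\Sigma_g}\corr{\phi^s,\underline\mu'}_{\Sigma_{g'}} .
$$
\end{thm}

\begin{proof}
The element $\det\sH$ is closed by Lemma \ref{hessian}. Every class satisfies $\mu=\phi_s\Tr(\phi^s\mu)$. So for even $\mu$,
$$
\Str(\mu\cdot)=\sum_s(-1)^{|\phi_s|}\Tr(\phi^s\mu\phi_s)=\Tr(\mu\,\phi_s\phi^s).
$$
Proposition \ref{lefschetz} gives $\det\sH=\phi_s\phi^s$. Both gluing formulas now follow from Theorem \ref{formula}.
\end{proof}

In particular the partition function of the torus is the super-dimension of $H_\gamma$. For compact $X$ and $\gamma=0$ this is $(-1)^n$ times the Euler characteristic of $X$. The sign comes from \eqref{normalization}.

\begin{eg}\label{counter}
Theorem \ref{nonren}(3) needs a hypothesis on $B$. Let $X$ be a compact quotient of $SL_2(\C)$ by a lattice, with $\gamma=0$ and invariant $\Omega$. Let $v_1,v_2,v_3=[v_1,v_2]$ be a basis of invariant holomorphic vector fields. The insertions $v_1,v_2,v_1,v_2\bar\Omega$ are $D_u$-closed. Fix $p_1,p_3,p_4\in\mathbb P^1$, and let $p_2$ range over an annulus $B$ which separates $p_1$ from $p_3$ and $p_4$. On $B\times\mathbb P^1$ we may take all data except $\omega_2$ constant along $B$.

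The integral of $\omega_2$ around $B$ is $\pm d\lambda$, where $\lambda=1$ on the support of $\omega_1$ and $\lambda=0$ on those of $\omega_3$ and $\omega_4$. Repeat the proof of Proposition \ref{closed} on one sphere, with $\lambda$ in place of $\omega_2$. Besides $\hbar e\tau$, the expression $\ME$ now consists of the terms $\pm\hbar t_2\,d\lambda\,\jmath v_2$ and $\pm\hbar^2t_1t_2\,\omega_1\jmath v_3$. Therefore
$$
\oint\corr{v_1,v_2,v_1,v_2\bar\Omega}=\pm\hbar\corr{v_3,v_1,v_2\bar\Omega}_{\mathbb P^1}=\pm\hbar\Tr(v_1v_2v_3\bar\Omega)\ne0 .
$$
The graphs without edges give an even form, so they cannot account for this period.
\end{eg}

\section{Landau-Ginzburg models and topological gravity}

Let $X\subset\C^n$ be open, with $\Omega=dz^1\cdots dz^n$ and the trivial connection. Let $\gamma=W$ have finitely many critical points. Any volume form is standard in suitable local coordinates, so this describes a neighborhood of the critical set of any model with finitely many critical points. We have
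$$
F=0,\qquad b=0,\qquad \sI=dz^i\eta_i+W(z+y).
$$
Elements $f_a\in\OO(X)[[u]]$ are $D_u$-closed. We write $\corr{f_1,\dots,f_m}$ for the cohomology class of $\langle\tilde f_1,f_2,\dots,f_m\rangle$. By Lemma \ref{compact} and Proposition \ref{closed}, the class is the same if other insertions are also replaced by compactly supported representatives.

\subsection{The higher residue formula}

Following \cite{LLS}, Saito's pairing is
$$
\Res_W(f,f')=\Tr\big(\tilde f(u)\,f'(-u)\big)\in\C[[u]].
$$
At $u=0$ it is the Grothendieck residue pairing. For $n=1$, the formula for $\tilde f$ in Lemma \ref{compact} and Cauchy's formula give
\begin{equation}\label{onevar}
\Res_W(f,f')=\sum_c\Res_{z=c}\ f'(-u)\,\big(\pa_zW+u\pa_z\big)^{-1}f(u)\,dz .
\end{equation}

\begin{thm}\label{residue}
The component of $\corr{f_1,\dots,f_m}$ in $H^{2d}(B)$ is proportional to $\hbar^d$, and the odd components vanish. At $\hbar=1$,
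$$
\corr{f_1,\dots,f_m}=\Res_W(f_1,\Phi)\big|_{u=-\psi_1},\qquad
\Phi(z)=\int d\xi\ e^{\pi_*W(z+\by)}\prod_{a\ge2}f_a(z+p_a^*\by)\big|_{u=-\psi_a}.
$$
Here $\Phi$ is regarded as a holomorphic function with values in $H^*(B)$.
\end{thm}

\begin{proof}
The variable $\eta$ occurs only in the vertex $dz^i\eta_i$ and in $O_1$. By Lemma \ref{finite} the first of these carries no edge, and on $\LL$ it equals $dz^i\zeta_i$. So all $n$ factors $\theta_i$ required by $\int_\LL$ come from $O_1$, which has degree at most $n$ in $\eta$. Every edge uses up one $\eta$. Hence no graph with an edge contributes, and $O_1$ enters only through $(\tilde f_1)_{\rm top}$.

As in the proof of Theorem \ref{nonren}, what remains is a sum of fibre integrals of products of closed $2$-forms. In cohomology we may replace $\omega_a$ by the current of the section $p_a$. The $a$-th insertion is then evaluated at $z+p_a^*\by$ and $u=-\hbar\psi_a$. Since $p_1^*\by=0$, the formula follows from \eqref{normalization}. A term with $v$ vertices $W$ and $l$ factors $u$ has degree $2(gn-v+l)$ on $B$, and it carries $\hbar^{gn-v+l}$.
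\end{proof}

We set $\hbar=1$ from now on. The degree zero part of $\Phi$ is $\det(\pa_i\pa_jW)^gf_2\cdots f_m$ at $u=0$, which gives Vafa's formula.

\subsection{Nondegenerate critical points}

Let $c$ be a nondegenerate critical point. Translate it to the origin and write $W=W(c)+\frac12h_{ij}z^iz^j+V(z)$ with $V=O(z^3)$. Put $\mathsf h_c=\det h$ and
$$
J_c(f)(u)=\mathbb E\big(f\,e^{V/u}\big)\in\C[[u]],
$$
where $\mathbb E$ is the formal Gaussian expectation with $\mathbb E(z^iz^j)=-u\,h^{ij}$. The next lemma is due to Pham \cite{Ph}. We include a proof to fix the normalization.

\begin{lem}\label{pham}
If $W$ is Morse, then $\Res_W(f,f')=\sum_c\mathsf h_c^{-1}J_c(f)(u)\,J_c(f')(-u)$.
\end{lem}

\begin{proof}
By Lemma \ref{compact} we may assume that $X$ is a small ball around one critical point. Both sides vanish if $f$ or $f'$ lies in the image of some $\pa_iW+u\pa_i$. This follows from \eqref{parts} on the left and from Gaussian integration by parts on the right. The quotient of $\OO(X)[[u]]$ by these images is generated over $\C[[u]]$ by any function which is nonzero at $c$.

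Choose coordinates $w$ with $W=W(c)+\frac12\sum(w^i)^2$, and take $f=f'$ with $f\,\Omega=dw^1\cdots dw^n$. By a change of variables $J_c(f)=f(c)$, and $f(c)^2=\mathsf h_c$. So the right side is $1$. Replacing $\Omega$ by $f\Omega$ replaces $D_u$ by $f^{-1}D_uf$ and $\Tr$ by $\Tr(f^2\,\cdot)$. So the left side is $\Res_W(1,1)$ computed in the coordinates $w$. A product of one-variable representatives $\tilde1$ and \eqref{onevar} show that this is $1$.
\end{proof}

\begin{thm}\label{givental}
If $W$ is Morse, then \eqref{GT} holds for all $f_a\in\OO(X)[[u]]$.
\end{thm}

\begin{proof}
On both sides, multiplying $f_a$ by $u$ multiplies the class by $-\psi_a$. So we may assume that the $f_a$ do not depend on $u$. By Theorem \ref{residue} and Lemma \ref{pham},
\begin{equation}\label{step}
\corr{f_1,\dots,f_m}=\sum_c\mathsf h_c^{-1}J_c(f_1)(-\psi_1)\,J_c(\Phi)(\psi_1).
\end{equation}
Fix $c$ and a formal variable $v$. The Gaussian integrals over $z$ and $\xi$ in $J_c(\Phi)(v)$ combine into one for $Y=z+\by$. By \eqref{wick}, $Y$ has covariance $-h^{ij}(v+\Ko)$, and $Y(p_1)=z$. Thus
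$$
J_c(\Phi)(v)=\mathsf h_c^{\,g}\ \mathbb E\Big(\exp\big(\pi_*V(Y)+v^{-1}V(Y(p_1))\big)\prod_{a\ge2}f_a(Y(p_a))\Big).
$$

Expand this over graphs $\mathsf G$ with labelled vertices $f_2,\dots,f_m$ and unlabelled vertices $V$ of valency at least three. Each graph contributes a number times a weight $w(\mathsf G)$. The number is the contraction of the Taylor coefficients with $-h^{ij}$, divided by the order of the automorphism group. The weight is
$$
w(\mathsf G)=\sum_Tv^{E(T)-|T|}\ \pi_*\prod_{\text{edges not meeting }T}(v+\Ko).
$$
Here $T$ runs over the sets of unlabelled vertices, which are those placed at $p_1$, and $E(T)$ is the number of edges meeting $T$. The other unlabelled vertices are integrated over, and the vertex $f_a$ sits at $p_a$. Since $E(T)\ge\frac32|T|$, the weight is a polynomial in $v$, and we set $v=\psi_1$. Only finitely many graphs contribute in each cohomological degree.

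We claim that $w(\mathsf G)$ is a product over the connected components of $\mathsf G$. A component with first Betti number $l$ contributes
\begin{equation}\label{weights}
\begin{cases}
\pi_*e^l-(-\psi_1)^{l-1}&\text{if it has no labelled vertex,}\\
(-\psi_a)^l&\text{if $f_a$ is its only labelled vertex,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{diagonal} and \eqref{rules}, $w(\mathsf G)$ is a universal polynomial in the $\psi_a$ and the $\pi_*e^k$. It is enough to check the claim in models of the rules \eqref{rules} in which these quantities take a Zariski dense set of values.

Take a finite set $\Sigma$ with distinct points $p_1,\dots,p_m$ and a function $e:\Sigma\to\C^\times$. Put $\pi_*f=\sum_xf(x)/e(x)$. Let $\delta(x,x')$ be $e(x)$ for $x=x'$ and $0$ otherwise. The rules hold. As $\Sigma$ and $e$ vary, the numbers $\psi_a=-e(p_a)$ and the power sums $\pi_*e^k=\sum_xe(x)^{k-1}$ satisfy no polynomial relation.

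In this model the right side of \eqref{diagonal} equals $\psi_1$ if either point is $p_1$, and it equals $\delta(x_1,x_2)$ otherwise. So a vertex in $T$ has the same edge factors as an integrated vertex which lands at $p_1$. The first has weight $1/\psi_1$ and the second has weight $1/e(p_1)=-1/\psi_1$. They cancel, and $w(\mathsf G)$ is the sum over the placements of the vertices in $\Sigma\setminus\{p_1\}$. Each component must then sit at a single point $x$, with a factor $e(x)$ for each edge and $1/e(x)$ for each unlabelled vertex. This proves \eqref{weights}.

The same graphs and the same numbers compute $J_c$. A connected graph without labels contributes $u^{l-1}$ to $\log J_c(1)$, and a connected graph with the single label $f_a$ contributes $u^l$ to $J_c(f_a)/J_c(1)$. Hence
$$
J_c(\Phi)(\psi_1)=\mathsf h_c^{\,g}\exp\Big(\sum_k\ell_{c,k}\Big(\pi_*e^{k+1}-\sum_{a=1}^m(-\psi_a)^k\Big)\Big)\prod_{a\ge2}J_c(f_a)(-\psi_a).
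$$
The inner bracket is $(-1)^{k+1}\kappa_k$. Substitute this in \eqref{step}.
\end{proof}

\subsection{Cohomological field theories}

We recall the classification of \cite{Gi1,Te}, in the conventions of \cite{PPZ}. Consider a semisimple Frobenius algebra whose idempotents, indexed by $c$, have traces $\mathsf h_c^{-1}$. The cohomological field theories with unit which extend it are obtained by the Givental action of the series $R(x)=1+O(x)$ with $R(x)R^*(-x)=1$. On $\M_{g,m}$ the resulting class with insertions $\phi_1,\dots,\phi_m$ is
\begin{equation}\label{smooth}
\sum_c\mathsf h_c^{\,g-1}\exp\Big(-\sum_kq_{c,k}\kappa_k\Big)\prod_a\big(R^{-1}(\psi_a)\phi_a\big)_c,\qquad
\sum_kq_{c,k}x^k=\log\big(R^{-1}(x)1\big)_c .
\end{equation}

For Morse $W$ let $\Jac(W)=\C^{\Crit(W)}$, with the residue pairing. A \emph{good basis} is a linear lift $s:\Jac(W)\to\OO(X)[[u]]$ such that $s(1)=1$ and $\Res_W$ is independent of $u$ on the image of $s$.

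\begin{cor}\label{cohft}
Let $W$ be Morse and let $s$ be a good basis. There is exactly one cohomological field theory with unit on $\Jac(W)$ whose restrictions to smooth curves are the classes $\corr{s\phi_1,\dots,s\phi_m}$. Its $R$-matrix is given by $\big(R^{-1}(x)\phi\big)_c=J_c(s\phi)(-x)$.
\end{cor}

\begin{proof}
By Lemma \ref{pham} this $R$ is symplectic, and \eqref{smooth} becomes \eqref{GT}. The $\kappa$ and $\psi$ classes are algebraically independent in any given degree for large $g$ \cite{Loo}. So the classes \eqref{smooth} with $m=2$ determine $R$, which proves uniqueness.
\end{proof}

Let $\mathsf W_{g,m}(a_1,\dots,a_m)$ be Witten's $r$-spin class, $r\ge2$, normalized as in \cite{PPZ}. It has complex degree $d=\big((r-2)(g-1)+\sum a_i\big)/r$, and it is zero if $d$ is not an integer.

\begin{cor}\label{spin}
Let $W=z^r/r$, $0\le a_i\le r-2$ and $2g-2+m>0$. Then
$$
\corr{z^{a_1},\dots,z^{a_m}}=(-r)^d\,\mathsf W_{g,m}(a_1,\dots,a_m)\big|_{B}.
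$$
\end{cor}

\begin{proof}
For $r=2$ both sides are $1$, so let $r\ge3$. Consider the $A_{r-1}$ Frobenius manifold of $W_t=z^r/r+\sum_{a\le r-2}t_az^a$ and the form $dz$. At $t=0$ its three-point functions are those of Witten's class. Its four-point function with insertions $(1,1,r-2,r-2)$ is
$$
\pa_{t_1}\sum\Res\frac{z^{2r-3}\,dz}{z^{r-1}+t_1}=-1,
$$
while that of Witten's class is $1/r$. These values determine the genus zero theory \cite{PPZ}. So this is the Frobenius manifold of the rescaled theory $(-r)^d\,\mathsf W$.

By \cite[\S1]{PPZ}, the shift of that theory to a Morse point $t$ is given by the Givental action of the homogeneous $R$-matrix at $t$. By \cite{Gi2}, this $R$-matrix is the stationary phase expansion of the integrals $\int e^{W_t/u}\phi\,dz$, where $\phi$ runs over the polynomials of degree at most $r-2$. It is thus the matrix of Corollary \ref{cohft}. By Theorem \ref{givental}, the shifted class restricts to the correlation function of $W_t$.

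Let $t\to0$. The shifted class is polynomial in $t$ and tends to $(-r)^d\,\mathsf W$. The correlation function is polynomial in $t$ by Theorem \ref{residue} and \eqref{onevar}.
\end{proof}

\begin{eg}
Let $r=3$, $g=3$ and $m=1$. The theta graph and the dumbbell graph give $\Phi=8z^3-\frac56\pi_*e^2+6\psi_1$. By \eqref{onevar}, $\Res_W(z,\Phi)=\Phi(0)+8u$. So Theorem \ref{residue} gives $\corr z=-\frac16(5\kappa_1+7\psi_1)$ directly at the degenerate point. The $3$-spin formula of \cite{PPZ} gives $\mathsf W_{3,1}(1)=\frac1{18}(5\kappa_1+7\psi_1)$ on $\M_{3,1}$, in agreement with the corollary.
\end{eg}

\appendix

\section{Proof of Lemma \ref{stokes}}\label{appA}

The statements are local on $B$. Let $x$ be a holomorphic fibre coordinate, in which the metric is $\lambda|dx|^2$. The distance formulas in constant curvature show that $\rho^2/|x_1-x_2|^2$ is smooth and positive near the diagonal, where it equals $\lambda$. So $G=-\frac1{4\pi}\log|x_1-x_2|^2+f$ with $f$ smooth, and
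\begin{equation}\label{local}
P=\frac1{2\pi}\,d\arg(x_1-x_2)+d^cf,\qquad K=-dd^cf,\qquad G^{\rm reg}=f|_{\rm diag}+\frac1{4\pi}\log\lambda .
\end{equation}
In particular $dP_{aa}=e_a-K_{aa}$. The angle forms extend smoothly to the fibrewise Axelrod-Singer compactification of the configuration space \cite{AS}, which is a bundle of compact manifolds with corners. Hence $M$ is a current with smooth fibre integrals.

\subsubsection*{Proof of (1)}
Near the diagonal, $k_t$ is the heat kernel $k_t^{\rm mod}(\rho)$ of the simply connected model up to $O(t^\infty)$. Away from the diagonal it is $O(t^\infty)$. These estimates hold with all derivatives, including those along $B$ \cite[Chapter 2]{BGV}.

Put $g_\epsilon(\rho)=\int_0^\epsilon k^{\rm mod}_t\,dt$. Its Laplacian is $\delta-k_\epsilon^{\rm mod}$. By elliptic regularity, $g_\epsilon+\frac1{4\pi}\log\rho^2$ is a smooth function of $\rho^2$. So $G_0^\epsilon$ is a parametrix, and $(G_0^\epsilon)^{\rm reg}$ is a constant plus $O(\epsilon^\infty)$. It follows that $d^c(G^\epsilon|_{\rm diag})\to d^cG^{\rm reg}$ smoothly.

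Let $L(\rho)$ be the length of a circle of radius $\rho$ in the model. The divergence theorem gives
$$
d^cg_\epsilon=-\frac{c_\epsilon(\rho)}{4\pi}\,d^c\log\rho^2,\qquad
c_\epsilon(\rho)=\frac{2\pi\rho}{L(\rho)}\Big(1-\int_{\text{disk of radius }\rho}k_\epsilon^{\rm mod}\Big).
$$
Near the diagonal $c_\epsilon$ is bounded uniformly in $\epsilon$, and it tends to $0$ for $\rho>0$. So the forms $M^\epsilon$ are uniformly bounded on the compactification and converge to $M$ on its interior. Dominated convergence proves (1). The same estimate shows that for $G=G_0^L$ every monomial $M\ne1$ tends to $0$ as $L\to0$.

\subsubsection*{Proof of (2)}
Apply Stokes' theorem on the compactification to $M$ times a test form from $\CC^k$. The interior gives the terms with $K$ and $e$. The boundary faces correspond to subsets $S$ of at least two colliding points. Such a face is a bundle whose fibre $C_S$ is the configuration space of $S$ in $\C$ modulo translations and dilations. By \eqref{local}, the integrand on it is a polynomial in the forms $d\arg(x_a-x_b)$, $a,b\in S$, with coefficients from the base of this bundle.

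Kontsevich's lemma \cite[\S6.6]{Ko} states that every product of such angle forms has integral zero over $C_S$ when $|S|\ge3$. For $S=\{a,b\}$ the fibre is a circle. The form $P_{ab}$ has integral one over it, and all other factors come from the base. This face gives $\delta_{ab}\,\pa M/\pa P_{ab}$, with the sign fixed by $dP=\delta-K$. \qed

\section{Proof of Proposition \ref{lefschetz}}\label{appB}

We use the heat equation method, counting odd derivatives as in Getzler's symbol calculus \cite{Ge}.

\subsubsection*{A smoothing homotopy}
Choose a Hermitian metric $\mathsf g$ on $X$. Put $\iota^i=\mathsf g^{i\bar j}\,\pa/\pa(d\bar z^j)$ and $\vartheta=-\iota^i\nabla_i$. By \eqref{commutator},
\begin{equation}\label{box}
\square:=[D,\vartheta]=-[D,\iota^i]\,\nabla_i-\iota^i\varpi(N_i^k)\,\nabla_k-\iota^i\,\sH_{ij}\,\pa_{\theta_j}.
\end{equation}
The derivation $[D,\iota^i]$ sends $\bar z^j$ to $\mathsf g^{i\bar j}$ and $z^k$ to $\iota^i(Dz^k)$. The latter is nilpotent, because $\gamma$ has no Beltrami component. Let $p_i$ be the symbol of $\pa_{z^i}$, so that $-\bar p_i$ is the symbol of $\pa_{\bar z^i}$. The principal symbol of $\square$ is $|p|^2$ plus a nilpotent endomorphism, so $\pa_t+\square$ is parabolic.

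Call a family of properly supported operators \emph{negligible} if its kernel is smooth for $t\ge0$ and vanishes to infinite order at $t=0$. The local construction of the heat parametrix \cite{Gr} gives properly supported smoothing operators $E_t$, tending to the identity as $t\to0$, such that $\pa_tE_t+\square E_t$ and $\pa_tE_t+E_t\square$ are negligible. Since $[D,\square]=0$, integrating $\pa_s(E_{t-s}DE_s)$ over $[0,t]$ shows that $[D,E_t]$ is negligible. Therefore
$$
S_t=1-\Big[D,\ \vartheta\int_0^tE_s\,ds\Big]
$$
differs from $E_t$ by a negligible operator. It is a smoothing cochain map homotopic to the identity.

\subsubsection*{Spectral theory}
Let $\mu$ be even, closed and compactly supported. Then $T=\mu S_t$ is a cochain map with smooth, compactly supported kernel. It induces multiplication by $\mu$ on $H_\gamma$. By the Riesz theory of compact operators, its generalized eigenspace $V_\lambda$ for $\lambda\ne0$ is finite-dimensional. Moreover $V_\lambda$ has a complementary subcomplex on which $T-\lambda$ is invertible. So $H^*(V_\lambda)$ is the generalized $\lambda$-eigenspace of $\mu$ on $H_\gamma$.

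Take $\mu=\tilde1$ from Lemma \ref{compact}. Then $H_\gamma=H^*(V_1)$ is finite-dimensional. In the Calabi-Yau case, the transpose of $T$ for the pairing $\Tr(\mu\mu')$ is a cochain map by \eqref{parts}. Its generalized $1$-eigenspace is the complex dual to $V_1$, by the Fredholm alternative. So every nonzero class pairs nontrivially with some compactly supported closed element. This is nondegeneracy.

For general $\mu$, Lidskii's theorem gives
$$
\int_X\str T(z,z)=\sum_\lambda\lambda\,\mathrm{sdim}\,V_\lambda=\Str(\mu\cdot:H_\gamma\to H_\gamma).
$$
The right side does not depend on $t$. It remains to compute the limit of $\str\big(\mu E_t(z,z)\big)$ as $t\to0$.

\subsubsection*{The local density}
The symbol of $E_t$ has an expansion $\sum_{l\ge0}q_l$. Here $q_l$ collects the terms of
$$
\sum_k\frac{(-t)^k}{k!}\,\mathrm{symbol}(\square^k)
$$
which have degree $2k-l$ in $(p,\bar p)$. It contributes a multiple of $t^{(l-2n)/2}$ to $E_t(z,z)$.

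Write endomorphisms of the exterior algebra on $d\bar z^i,\theta_i$ with the $2n$ odd derivatives on the right. A monomial has supertrace zero unless it contains all the odd variables and all the odd derivatives. Define the \emph{total order} of an operator by counting both ordinary and odd derivatives. By \eqref{box}, $\square$ has total order two. If $\sigma$ is its leading total symbol, then $\square^k$ has total order $2k$ and leading total symbol $\sigma^k$. So the terms containing all odd derivatives occur only in the $q_l$ with $l\ge2n$, and in $q_{2n}$ they are those of $e^{-t\sigma}$. Thus the limit exists, locally uniformly, and it is the integral of $\str(\mu e^{-\sigma})$ over the cotangent fibre.

At a given point choose holomorphic coordinates with $C^k_{ij}=0$ and $\mathsf g^{i\bar j}=\delta^{ij}$. There
$$
\sigma=|p|^2-\iota^i\,\sH_{ij}\,\pa_{\theta_j}+p_iZ^i,
$$
where $\iota^i$ and $\pa_{\theta_j}$ now denote anticommuting symbols, and $Z^i$ is nilpotent and independent of $\bar p$. A polynomial in $p$ without constant term has integral zero against $e^{-|p|^2}$. So the term $p_iZ^i$ may be dropped, and the Gaussian integral gives $\pi^{-n}d\mathrm{vol}$. The top term of $\exp(\iota^i\sH_{ij}\pa_{\theta_j})$ is $\det\sH\,\prod_i(\iota^i\pa_{\theta_i})$. The operator $\prod_i(\theta_i\,d\bar z^i)\prod_i(\iota^i\pa_{\theta_i})$ has supertrace one. The limit is therefore $\pi^{-n}(\mu\det\sH)_{\rm top}\,d\mathrm{vol}$, as required. \qed

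\end{document}
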